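\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\I}{\llbracket d\rrbracket}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cyc}{\mathrm{cyc}}

\title{On subgroups and regular simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubotzky, Luria and Rosenthal classified the colorable, link-connected, $k$-ordered multicomplexes of dimension $d$ by the subgroups of a free product $G_{d,k}$ of cyclic groups. We remove both hypotheses from this classification and determine how much of it consists of genuine regular simplicial complexes. For all $d,k\geq 2$ and large $n$ divisible by $k$, the number of subgroups of index $n$ that give a $k$-regular simplicial complex is $n^{n/d}$, up to an exponential factor. The same estimate holds for the number of all strongly connected $k$-regular $d$-complexes with $n$ facets, and at most $C^n n^{n/d-w}$ of these have $w$ vertices. For $k=2$ this gives a sharp count of pseudomanifolds, addressing a question of Dotterrer, Guth and Kahle. We also obtain the probability that the random model of Lubotzky, Luria and Rosenthal is simplicial.
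\end{abstract}

\section{Introduction}

Regular graphs can be described, and counted, through the subgroups of free products of cyclic groups. In \cite{LLR}, Lubotzky, Luria and Rosenthal carried this description to higher dimensions. Write $[n]=\{1,\ldots,n\}$ and $\I=\{0,\ldots,d\}$, and let
\[
G_{d,k}=\langle \alpha_0,\ldots,\alpha_d \mid \alpha_0^k=\cdots=\alpha_d^k=e\rangle .
\]
To a subgroup $H\leq G_{d,k}$ they attach a $d$-dimensional multicomplex $X(H)$ whose $d$-cells are the cosets of $H$. Their main theorem \cite[Theorem 8.2]{LLR} says that $H\mapsto X(H)$ is a bijection onto the \emph{colorable}, \emph{link-connected} multicomplexes equipped with a coloring, a root and a $k$-ordering. These terms are recalled in Section \ref{sec:prelim}.

As a description of regular simplicial complexes, this theorem has two limitations. It misses the complexes that are not colorable or not link-connected. More seriously, $X(H)$ is usually not simplicial, because different cells can have the same vertices. This drawback is pointed out in \cite{LLR}, with no estimate of how often it occurs. We deal with both limitations, for all $d,k\geq 2$.

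For the first, let $\Gamma_{d,k}=G_{d,k}\rtimes \CS_{\I}$, where the symmetric group permutes the generators. Identification schemes and admissible subgroups are given by explicit conditions in Definition \ref{def:scheme}.

\begin{theorem}[Classification]\label{thm:class}
The isomorphism classes of rooted, $k$-ordered, strongly connected $d$-multicomplexes are in bijection with the pairs $(H,\sim)$, where $H\leq \Gamma_{d,k}$ and $\sim$ is an identification scheme on $\Gamma_{d,k}/H$. The link-connected ones correspond to the admissible subgroups of $\Gamma_{d,k}$. Among these, the colorable ones correspond to the subgroups of $G_{d,k}$.
\end{theorem}

The last assertion is the theorem of \cite{LLR}. The extension is elementary, and follows the viewpoint of chamber systems \cite{Tits}. Our main work concerns the second limitation. Call the $d$-cells \emph{facets} and the $(d-1)$-cells \emph{ridges}. A complex is \emph{$k$-regular} if every ridge lies in exactly $k$ facets.

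\begin{theorem}[The simplicial part of the classification]\label{thm:count}
For all $d,k\geq 2$ there is a constant $C$ such that, for every large $n$ divisible by $k$, each of the following numbers lies between $C^{-n}n^{n/d}$ and $C^{n}n^{n/d}$:
\begin{enumerate}[(1)]
\item the number of subgroups $H\leq G_{d,k}$ of index $n$ for which $X(H)$ is a $k$-regular simplicial complex;
\item the number of admissible subgroups of $\Gamma_{d,k}$ of index $(d+1)!\,n$ with the same property;
\item the number of isomorphism classes of strongly connected $k$-regular simplicial $d$-complexes with $n$ facets.
\end{enumerate}
\end{theorem}

The condition $k\mid n$ is necessary in (1). By comparison, the number of subgroups of index $n$ with $X(H)$ a $k$-regular \emph{multicomplex} has order $n^{((d+1)(1-1/k)-1)n}$, up to an exponential factor. That exponent grows with $d$ and $k$, while the simplicial exponent does not depend on $k$ and tends to zero with $d$.

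The upper bound comes from a finer statement. A strongly connected $2$-regular simplicial complex is called a \emph{pseudomanifold}.

\begin{theorem}[Facets and vertices]\label{thm:vertices}
For all $d,k\geq 2$ there is a constant $C$ such that, for all $n$ and $w$, there are at most
\[
C^n\, n^{n/d-w}
\]
isomorphism classes of strongly connected $k$-regular simplicial $d$-complexes with $n$ facets and $w$ vertices. For $k=2$ this is sharp: if $n$ is large and $0\leq w\leq n/d$, there are at least $C^{-n}n^{n/d-w}$ classes of $d$-pseudomanifolds with at most $n$ facets and at least $w$ vertices.
\end{theorem}

The closest earlier result is due to Dotterrer, Guth and Kahle \cite{DGK}. For triangulated surfaces they proved the bound $C_\delta^n n^{n/2}w^{-(1-\delta)w}$ for every $\delta>0$, and they asked for estimates for pseudomanifolds of higher dimension. For orientable surfaces, precise asymptotics for triangulations that need not be simplicial are in \cite{BL}. Chapuy and Perarnau \cite{CP} counted colored triangulations of orientable $d$-manifolds, again not necessarily simplicial. They found the exponent $1/6$ for $d=3$, proved an upper bound on the exponent that is linear in $d$, and conjectured that the exponent tends to zero. Theorem \ref{thm:vertices} proves the analogue of this conjecture for simplicial triangulations, without using any topology. It does not settle the conjecture itself. Finally, the value $1/d$ is suggested by the number of Latin hypercubes \cite{LL,Kee}. Those results are not used here, and they do not provide the link-connectedness needed for Theorem \ref{thm:count}(1).

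The upper bound has two proofs, whose ranges are complementary. For $k\leq d$ we reveal the vertices one at a time, each through a minimum spanning tree of its star (Section \ref{sec:small}). A divisibility argument shows that the stars are highly connected, and the weights of the trees telescope. The use of connectivity, and of the order in which vertices first appear, is inspired by the lower bound theorems of Barnette \cite{Bar} and Klee \cite{Klee}. For $k>d$ we reveal the facets in random order, in the manner of \cite{Rad,LL} (Section \ref{sec:large}). For the lower bound we superpose $k$ partial Latin hypercubes and repair the result (Section \ref{sec:lower}), using signed cross-polytopes as in the theory of integral designs \cite{GJ}. Theorem \ref{thm:class} is proved in Section \ref{sec:class}. Section \ref{sec:random} completes the other proofs and treats the random model of \cite{LLR}.

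\section{Preliminaries}\label{sec:prelim}

We fix $d,k\geq 2$, and all implicit constants depend only on them. Thus $e^{O(n)}$ denotes a factor between $C^{-n}$ and $C^n$. Logarithms are natural.

\subsection{Multicomplexes}

We use the language of posets. A \emph{multicomplex} is a poset with a least element $\emptyset$, in which the elements below any given one form a finite Boolean lattice. Its elements are \emph{cells} and its atoms are \emph{vertices}. A $j$-cell has $j+1$ vertices. All multicomplexes are pure of dimension $d$, that is, every maximal cell is a $d$-cell and every cell lies in one. A multicomplex is \emph{simplicial} if each cell is determined by its vertices. It is \emph{colorable} if its vertices can be colored by $\I$ so that every facet receives all colors.

The \emph{star} $\St(\rho)$ of a cell $\rho$ is the graph on the facets containing $\rho$, in which two facets are adjacent if they share a ridge containing $\rho$. We write $\deg\rho$ for the number of these facets, whatever the dimension of $\rho$. The multicomplex is \emph{strongly connected} if $\St(\emptyset)$ is connected, and \emph{link-connected} if all stars are connected. The latter agrees with the definition in \cite{LLR}, by Proposition 3.5 there.

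A \emph{$k$-ordering} assigns to each ridge $\sigma$ a permutation $\omega_\sigma$ of the facets containing it, consisting of one cycle whose length divides $k$. A \emph{frame} is a pair $(\tau,f)$, where $\tau$ is a facet and $f$ is a bijection from $\I$ to its vertices. A \emph{root} is a distinguished frame. In a strongly connected colorable multicomplex, choosing a root amounts to choosing a coloring and a facet.

\begin{lemma}\label{lem:aut}
A strongly connected $k$-regular simplicial complex with $n$ facets has at most $n$ vertices and at most $e^{O(n)}$ automorphisms.
\end{lemma}

\begin{proof}
A facet containing a vertex $x$ has $d$ ridges through $x$, and they lead to distinct facets. Hence $\deg x\geq d+1$, while $\sum_x\deg x=(d+1)n$. To specify an automorphism, choose the image of one frame and then follow a spanning tree of $\St(\emptyset)$. This gives at most $n(d+1)!\,k^n$ possibilities.
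\end{proof}

\subsection{Descriptions}

Consider a procedure that makes a sequence of choices and then outputs an object. The earlier choices determine whether it stops and, if it does not, a probability distribution for the next choice. A complete run is a \emph{description} of its output. Its \emph{cost} is the sum of $-\log p$ over the probabilities $p$ of the choices made. Distinct runs are disjoint events, so
\begin{equation}\label{eq:kraft}
\sum_{\text{descriptions}} e^{-\text{cost}}\leq 1 .
\end{equation}
In particular, at most $e^L$ objects have a description of cost at most $L$. A choice among $M$ known options costs $\log M$. An integer $b\geq 0$ can be given at cost $O(b+1)$, using the probabilities $2^{-b-1}$.

\section{From multicomplexes to subgroups and back}\label{sec:class}

Write $G=G_{d,k}$, $\Gamma=\Gamma_{d,k}$ and $\CS=\CS_{\I}$, so that $\pi\alpha_i\pi^{-1}=\alpha_{\pi(i)}$ for $\pi\in\CS$. For $J\subseteq\I$, let $P_J\leq\Gamma$ be generated by the $\alpha_i$ with $i\notin J$ and the permutations fixing $J$ pointwise.

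\begin{definition}\label{def:scheme}
An \emph{identification scheme} on $\Gamma/H$ is a family of equivalence relations $\sim_J$, for $J\subseteq \I$, with the following properties.
\begin{enumerate}[(E1)]
\item If $\phi\sim_J\psi$, $I\subseteq J$ and $\pi\in\CS$, then $\pi\phi\sim_{\pi I}\pi\psi$.
\item Each $P_J$-orbit lies in one $\sim_J$-class. For $|J|\geq d$, the classes are the orbits.
\item No $\phi$ satisfies $\phi\sim_{\{0\}}(0\,1)\phi$.
\end{enumerate}
The subgroup $H$ is \emph{admissible} if no conjugate of $H$ meets the coset $P_{\{0\}}(0\,1)$.
\end{definition}

The orbit relations of the groups $P_J$ always satisfy (E1) and (E2), and they satisfy (E3) exactly when $H$ is admissible. Every $H\leq G$ is admissible, because the elements of $P_{\{0\}}(0\,1)$ have nontrivial image in $\CS$.

\begin{proof}[Proof of Theorem \ref{thm:class}]
\emph{From multicomplexes to subgroups.} Let $X$ be strongly connected and $k$-ordered, with root $\phi_0$. Put $\pi(\tau,f)=(\tau,f\circ\pi^{-1})$. Put $\alpha_i(\tau,f)=(\omega_\sigma\tau,f')$, where $\sigma$ is the ridge of $\tau$ opposite $f(i)$ and $f'$ agrees with $f$ outside $i$. These rules respect the relations of $\Gamma$, so they define an action on frames.

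Let $\rho$ be the cell of $\tau$ spanned by $f(J)$. The $P_J$-orbit of $(\tau,f)$ consists of the frames that agree with $f$ on $J$ and whose facet lies in the component of $\tau$ in $\St(\rho)$. Taking $J=\emptyset$ identifies the set of frames with $\Gamma/H$, where $H$ is the stabilizer of $\phi_0$. Declare two frames $\sim_J$-equivalent if they agree on $J$ and these vertices span the same cell in both facets. Then (E1)--(E3) hold. Moreover, all classes are orbits exactly when $X$ is link-connected.

\emph{From subgroups to multicomplexes.} Given $(H,\sim)$, identify the pairs $(\phi,J)$ and $(\psi,\pi J)$ whenever $\pi\phi\sim_{\pi J}\psi$. By (E1) this is an equivalence relation. Its classes $[\phi,J]$ are the cells. The cells below $[\phi,J]$ are defined to be the $[\phi,I]$ with $I\subseteq J$, and by (E1) this does not depend on the representative.

The vertices $[\phi,\{i\}]$ are distinct for fixed $\phi$. Indeed, suppose that $\pi\phi\sim_{\{j\}}\phi$ with $\pi(i)=j\neq i$. Since $(i\,j)\pi^{-1}$ fixes $j$, (E2) gives $(i\,j)\phi\sim_{\{j\}}\phi$, contrary to (E1) and (E3). Hence lower intervals are Boolean, and we have a multicomplex.

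Its facets are the $\CS$-orbits in $\Gamma/H$. The map $\phi\mapsto([\phi,\I],\,i\mapsto[\phi,\{i\}])$ is $\CS$-equivariant, and is therefore a bijection onto the frames. If $[\phi,J]=[\psi,J]$ with the same vertices in the same positions, the permutation identifying these pairs fixes $J$ pointwise, so $\phi\sim_J\psi$. Thus the relations defined in the first part are the given ones. By (E2), the facets containing the ridge $[\phi,\I\setminus\{i\}]$ correspond bijectively to the $\langle\alpha_i\rangle$-orbit of $\phi$. Order them by the action of $\alpha_i$. This is well defined because $\pi\alpha_i\pi^{-1}=\alpha_{\pi(i)}$. The resulting action on frames is the action on $\Gamma/H$, so the multicomplex is strongly connected. Take the coset $H$ as its root. The two constructions are inverse to each other.

\emph{Colorability.} If $X$ is colorable, color it according to $\phi_0$. The frames that respect the coloring are preserved by $G$, and each nontrivial $\pi\in\CS$ moves them to frames that do not. Hence $H\leq G$. Conversely, if $H\leq G$, each facet has exactly one frame in $G\phi_0$. These frames agree on common ridges. When the vertex stars are connected, they therefore define a coloring.
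\end{proof}

For admissible $H$, we denote the link-connected multicomplex by $X(H)$. It has $[\Gamma:H]/(d+1)!$ facets, and for $H\leq G$ it is the multicomplex of \cite{LLR}. The construction also shows that a pair $(H,\sim)$ gives a $k$-regular multicomplex exactly when all $\langle\alpha_i\rangle$-orbits have size $k$. It gives a simplicial one exactly when $\sim_J$ is the intersection of the $\sim_{\{j\}}$, $j\in J$, for every nonempty $J$.

\section{Counting complexes of degree $k\leq d$}\label{sec:small}

In this section $2\leq k\leq d$, and $X$ is a strongly connected $k$-regular simplicial complex with $n$ facets and $w$ vertices. Until Subsection \ref{sub:split} we also assume that every vertex star of $X$ is connected.

\subsection{The boundary of a set of facets}

Let $x$ be a vertex and $U$ a set of facets containing $x$. A \emph{boundary pair} of $U$ is a pair $(\tau,\sigma)$, where $\tau\in U$ and $\sigma$ is a ridge of $\tau$ that contains $x$ and also lies in a facet outside $U$.

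\begin{lemma}\label{lem:cut}
Every nonempty proper subset $U$ of $\St(x)$ has at least $d$ boundary pairs.
\end{lemma}

\begin{proof}
Since the star is connected, some ridge $\sigma$ occurs in a boundary pair. Let $x\in F\subseteq\sigma$ with $|F|=d+1-k$. Every facet containing $F$ has exactly $k$ ridges containing $F$. So the number of pairs $(\tau,\sigma')$ with $\tau\in U$ and $\sigma'$ a ridge of $\tau$ containing $F$ is divisible by $k$. Those that are not boundary pairs come in groups of $k$, one group for each ridge. Hence at least $k$ boundary pairs have a ridge containing $F$.

Suppose that there are at most $d-1$ boundary pairs. Select $d-k$ of those with ridge $\sigma'\neq\sigma$, or all of them if there are fewer. For each selected pair choose a vertex of $\sigma\setminus\sigma'$, and take $F$ to contain $x$ and the chosen vertices. No selected pair has a ridge containing $F$. Either at most $(d-1)-(d-k)=k-1$ pairs are unselected, or all unselected pairs have ridge $\sigma$, in which case there are again at most $k-1$. This is a contradiction.
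\end{proof}

\subsection{Describing the vertices one at a time}

Number the facets by $[n]$ and the vertices of each facet by $\I$. The elements of $[n]\times\I$ are called \emph{corners}. The vertices of $X$ partition the corners into $w$ blocks, and this partition determines $X$. Two numberings give the same partition only if they differ by an automorphism. By Lemma \ref{lem:aut}, each isomorphism class gives at least $n^ne^{-O(n)}$ partitions. We describe a partition block by block, starting with the choice of the order.

List the facets as $\tau_1,\ldots,\tau_n$ so that each, after the first, shares a ridge with an earlier one. This list is unrelated to the numbering. For a vertex $x\notin\tau_1$, let $\tau_x$ be the first facet containing $x$, and write $x\to y$ for $y\in\tau_x\setminus\{x\}$. Each such $y$ appears in the list before $x$ does, so the relation $\to$ has no cycles.

\begin{lemma}\label{lem:order}
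The vertices can be processed in an order in which $x$ precedes $y$ whenever $x\to y$, so that, at total cost $O(n)$, one corner of each vertex is known when its turn comes. Here the blocks of the processed vertices are regarded as known.
\end{lemma}

\begin{proof}
At the start, mark one corner of each vertex $y\notin\tau_1$ that has no predecessor under $\to$. This set of corners costs $O(n)$. After processing $x$, consider each $y\notin\tau_1$ with $x\to y$ whose predecessors have now all been processed, and mark its corner in $\tau_x$. The new marks lie in facets containing $x$, so they cost $O(\deg x)$.

Always process the unprocessed vertex with the lexicographically least marked corner. This requires no choice. Since $\to$ has no cycles, the marks run out only when all vertices outside $\tau_1$ have been processed. Then name $\tau_1$, at cost $\log n$, and process its vertices. The total cost is $O(n)$ because $\sum_x\deg x=(d+1)n$.
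\end{proof}

Fix this order. For a ridge $\sigma$ containing $x$, let $F_x(\sigma)$ be the set of vertices of $\sigma$ that precede $x$, and put
\[
\lambda_x(\sigma)=\log\frac{\deg F_x(\sigma)}{\deg (F_x(\sigma)\cup\{x\})}\geq 0 .
\]
As $\deg\emptyset=n$ and $\deg\sigma=k$, these weights telescope:
\begin{equation}\label{eq:telescope}
\sum_{x\in\sigma}\lambda_x(\sigma)=\log(n/k).
\end{equation}
Give each edge of $\St(x)$ the weight $\lambda_x(\sigma)$ of the shared ridge $\sigma$. Let $W_x$ be the minimum weight of a spanning tree.

\begin{lemma}\label{lem:block}
Given the blocks of the earlier vertices and one corner of $x$, the block of $x$ can be described at cost $W_x+O(\deg x)$.
\end{lemma}

\begin{proof}
Root a minimum spanning tree at the facet of the given corner. For each other facet $\tau$ of the star, put $F_\tau=F_x(\sigma)$, where $\sigma$ is the ridge it shares with its parent. Let $B_F=\{\tau: F_\tau=F\}$. For any set $F$ of earlier vertices, the facets containing $F$ are already known.

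Keep a list of facets, initially containing only the root, and go through it in order. At the current facet, name those of its subsets $F$ with $B_F\neq\emptyset$ that have not yet been named. They are specified by their corners, at cost $O(1)$. For each of them, give $b=|B_F|$ and then $B_F$, as a $b$-subset of the facets containing $F$. Append $B_F$ to the list.

Since $F_\tau$ is contained in the parent of $\tau$, every facet of the star is eventually listed, exactly once. Finally, name the corner of $x$ in each listed facet.

Apart from the choices of the subsets $B_F$, all of this costs $O(\deg x)$. With $m=\deg(F\cup\{x\})\geq b$, the choice of $B_F$ costs
\[
\log\binom{\deg F}{b}\leq b\log\frac{\deg F}{m}+b\log\frac{em}{b}\leq b\log\frac{\deg F}{m}+m .
\]
Summed over $F$, the first terms give $W_x$. The second terms give at most $2^d\deg x$, since each facet of the star has $2^d$ subsets containing $x$.
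\end{proof}

\begin{lemma}\label{lem:trees}
$\sum_x W_x\leq \big((1+1/d)n-w\big)\log n+O(n)$.
\end{lemma}

\begin{proof}
Fix $x$. For $\theta\geq 0$, let $r(\theta)$ be the number of components of $\St(x)$ when only edges of weight at most $\theta$ are kept. A minimum spanning tree has exactly $r(\theta)-1$ edges of weight greater than $\theta$. Hence $W_x=\int_0^\infty(r(\theta)-1)\,d\theta$.

Let $M(\theta)$ count the facet--ridge pairs $(\tau,\sigma)$ with $x\in\sigma\subset\tau$ and $\lambda_x(\sigma)>\theta$. Every boundary pair of a component is counted by $M(\theta)$. By Lemma \ref{lem:cut}, $r(\theta)\leq M(\theta)/d$ whenever $r(\theta)\geq2$. So in all cases
\[
r(\theta)-1\leq M(\theta)/d-\mathbf{1}_{\{r(\theta)\geq 2\}} .
\]
If $x\notin\tau_1$, then $x$ precedes the other vertices of $\tau_x$. All edges of $\St(x)$ at $\tau_x$ then have weight $\log(n/\deg x)$, so $r(\theta)\geq 2$ below this value. Integrating gives
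\[
W_x\leq\frac1d\sum_{(\tau,\sigma):\,x\in\sigma\subset\tau}\lambda_x(\sigma)-\mathbf{1}_{\{x\notin\tau_1\}}\log\frac{n}{\deg x}.
\]
Now sum over $x$. There are $(d+1)n$ facet--ridge pairs, so by \eqref{eq:telescope} the first terms sum to at most $(1+1/d)n\log n$. The subtracted terms sum to at least $(w-d-1)\log n-\sum_x\deg x= w\log n-O(n)$.
\end{proof}

By the last three lemmas and \eqref{eq:kraft}, there are at most $n^{(1+1/d)n-w}e^{O(n)}$ partitions. Hence there are at most $n^{n/d-w}e^{O(n)}$ isomorphism classes with connected vertex stars.

\subsection{Disconnected vertex stars}\label{sub:split}

\begin{proposition}\label{prop:small}
The upper bound in Theorem \ref{thm:vertices} holds for $k\leq d$.
\end{proposition}

\begin{proof}
Given $X$, replace each vertex by one copy for each component of its star. The $k$ facets at a ridge lie in a single component of the star of each vertex of that ridge. So the new complex has the same facet--ridge incidences as $X$. It is simplicial, $k$-regular and strongly connected, and its vertex stars are connected. It has $w'$ vertices, where $w\leq w'\leq n$.

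We recover $X$ by partitioning these vertices into $w$ classes. Choosing representatives and then assigning the other vertices gives at most $2^n n^{w'-w}$ possibilities. Multiplying by $n^{n/d-w'}e^{O(n)}$ and summing over $w'$ proves the claim.
\end{proof}

\section{Counting complexes of degree $k>d$}\label{sec:large}

The proof of Lemma \ref{lem:cut} does not apply when $k>d$. In this range, however, a facet has enough neighbors for a random order to be effective.

Let $X$ be a $k$-regular simplicial complex with $n$ facets, and put $h(z)=\log(n/\deg z)$ for each vertex $z$. Choose a facet uniformly at random. Let $a$ be the expectation of $h(z)$ for a uniform vertex $z$ of this facet. Let $c\geq 0$ be the expectation of $\log\deg\rho$ for a uniform $(d-2)$-cell $\rho$ of it. The next lemma is a form of Han's inequality \cite{Han}.

\begin{lemma}\label{lem:han}
We have $a+(d-1)c\leq\log n+O(1)$ and $c\leq \frac1d\log n+O(1)$.
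\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_{d+1}$ be the vertices of the random facet in uniformly random order. The entropy of $(x_1,\ldots,x_j)$ is
\[
H_j=\log n-\mathbb{E}\log\deg\{x_1,\ldots,x_j\}+O(1).
\]
Up to $O(1)$, therefore, $H_1=a$, $H_d=\log n$ and $H_d-H_{d-1}=c$. The sequence $(x_j)$ is exchangeable and conditioning reduces entropy, so the increments $H_j-H_{j-1}$ are non-increasing, where $H_0=0$. Both inequalities follow.
\end{proof}

\begin{proposition}\label{prop:large}
The upper bound in Theorem \ref{thm:vertices} holds for $k>d$.
\end{proposition}

\begin{proof}
We show that at most $n^{n/d}e^{O(n)}$ $k$-regular complexes with $n$ facets have their vertex set contained in $[n]$. This suffices. Indeed, by Lemma \ref{lem:aut}, a strongly connected complex with $w$ vertices has at least $n(n-1)\cdots(n-w+1)e^{-O(n)}\geq n^we^{-O(n)}$ distinct copies of this kind.

First give the degrees of all elements of $[n]$, at cost $O(n)$. A vertex $z$ can then be named with probability $\deg z/((d+1)n)$, at cost $h(z)+O(1)$. Next list the facets in some order. Call a ridge of the current facet $\tau$ \emph{old} if it lies in an earlier facet. State which of the following cases holds, and describe $\tau$ accordingly.
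\begin{itemize}
\item If no ridge is old, name all vertices of $\tau$.
\item If exactly one ridge is old, name it at cost $\log n+O(1)$, and then name the remaining vertex.
\item Otherwise, pick two old ridges uniformly at random, with intersection $\rho$. Name the first ridge and its face $\rho$. Then name the second among the at most $2\deg\rho$ ridges seen so far that contain $\rho$. This costs at most $\log n+\log\deg\rho+O(1)$.
\end{itemize}

Take the order uniformly at random, and put $\kappa=k-1\geq d$. The ridges of $\tau$ lead to disjoint sets of $\kappa$ neighbors. So the probability that none of $j$ specified ridges is old is $1/(1+j\kappa)$. Put
\[
p=\frac1{1+(d+1)\kappa},\qquad A=\frac{d+1}{1+d\kappa}.
\]
The three cases have probabilities $p$, $A-(d+1)p$ and $1-A+dp$. A given vertex $z\in\tau$ is named by itself exactly when no ridge of $\tau$ through $z$ is old, which has probability $A/(d+1)$. In the third case, $\rho$ is a uniform $(d-2)$-cell of $\tau$, by symmetry. The expected cost per facet is thus at most
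\[
(1-p)\log n+Aa+(1-A+dp)c+O(1).
\]

By Lemma \ref{lem:han} we may replace $a$ by $\log n-(d-1)c$. The result is affine in $c$, so it is enough to evaluate it at $c=0$ and at $c=\frac1d\log n$. The coefficients of $\log n$ are $1+A-p$ and $1+1/d$, respectively. If $\kappa\geq d+1$, then $A<1/d$. If $\kappa=d$, then
\[
A-\frac1d=\frac{d-1}{d^3+d}<\frac{d-1}{d^3-1}=p .
\]
So the expected total cost is at most $(1+1/d)n\log n+O(n)$.

For each order, keep its cheapest description. By Jensen's inequality, the $n!$ orders of one complex contribute at least $n!\,n^{-(1+1/d)n}e^{-O(n)}=n^{-n/d}e^{-O(n)}$ to the sum \eqref{eq:kraft}. The bound follows.
\end{proof}

\section{Constructing link-connected complexes}\label{sec:lower}

We return to arbitrary $d,k\geq2$, and prove the following.

\begin{proposition}\label{prop:lower}
For every large $n$ divisible by $k$, there are at least $n^{n/d}e^{-O(n)}$ isomorphism classes of colorable, link-connected, $k$-regular simplicial $d$-complexes with $n$ facets.
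\end{proposition}

\subsection{Signed complexes}

In this section all vertices are colored by $\I$, and each $d$-simplex has one vertex of each color.

\begin{definition}
A \emph{signed complex} is a finite family of $d$-simplices, called \emph{members}, each with a sign. Repetitions are allowed. Each ridge that occurs must lie either in exactly $k$ members, all positive, or in exactly two members, of opposite signs.
\end{definition}

The cells of a signed complex are the subsets of its members, and stars are defined as before. The \emph{defect} is the sum, over all cells $\rho$ with $|\rho|\leq d-1$, of the number of components of $\St(\rho)$ minus one. We seek signed complexes with no repeated members, no negative members and defect zero.

A \emph{box} is a product $Q=V_0\times\cdots\times V_d$, where $V_i$ is a set of at least two vertices of color $i$. We view its points as simplices and use the Hamming distance. It is a \emph{cube} if all $|V_i|=2$. For $|\rho|\leq d-1$, the star of $\rho$ in $Q$ is a product of at least two complete graphs, so it stays connected when one point is deleted.

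Suppose that a member $\tau$ is a point of $Q$ and that all other vertices of $Q$ are new. Replacing $\tau$ by the other points of $Q$ does not change the defect. Indeed, new cells have connected stars. In the star of $\rho\subset\tau$ with $|\rho|\leq d-1$, the member $\tau$ is replaced by a connected set that contains all ridges of $\tau$ through $\rho$, and no other old ridge. We use this replacement in two ways.

\paragraph{Subdivision.} Take $Q$ to be a cube, and give a point at distance $t$ from $\tau$ the sign $(-1)^{t-1}\sgn\,\tau$. At each ridge of $\tau$, the new member has the sign of $\tau$. At each new ridge the two signs are opposite. So the result is a signed complex. The numbers of positive and negative members both increase by $2^d-1$.

\paragraph{Filling.} If $\tau$ is negative, take all $|V_i|=k$ and make all new members positive. Each ridge of $Q$ now lies in $k$ positive members. So the result is a signed complex, in which one negative member has been replaced by $k^{d+1}-1$ positive ones.

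\medskip
A third operation reduces the defect.

\begin{lemma}[Joining]\label{lem:join}
Let $\rho$ be a cell with $|\rho|\leq d-1$, and let $\tau,\tau'$ be two members containing it. If $\rho\neq\emptyset$, assume that they lie in different components of $\St(\rho)$. There is an operation, removing $O(1)$ members, that yields a signed complex and has the following properties.
\begin{enumerate}[(1)]
\item The defect does not increase. It decreases if $\tau,\tau'$ lie in different components of $\St(\rho)$.
\item The numbers of positive and negative members both increase by $3(2^d-1)+(2^d-2)$.
\item Each added member contains a new vertex and is not repeated.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $j=d+1-|\rho|\geq2$. Subdivide $\tau$. The new members containing $\rho$ have both signs, so one of them, $\tau''$, has sign $(-1)^j\sgn\,\tau'$. Subdivide $\tau''$ and $\tau'$. In the two resulting cubes, let $\eta$ and $\eta'$ be the points that consist of $\rho$ and $j$ new vertices. They lie in the components of $\St(\rho)$ that contained $\tau$ and $\tau'$, and $\sgn\,\eta'=(-1)^j\sgn\,\eta$. No member meets both $\eta\setminus\rho$ and $\eta'\setminus\rho$.

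Let $Q$ be the cube whose vertices are those of $\eta\cup\eta'$, together with one new vertex for each color in $\rho$. The only cells of $Q$ already present are the faces of $\eta$ and $\eta'$. Replace $\eta,\eta'$ by the other points of $Q$, giving a point at distance $t$ from $\eta$ the sign $(-1)^{t-1}\sgn\,\eta$. The neighbors of $\eta'$ are at distance $j\pm1$ from $\eta$, so they receive the sign of $\eta'$. Hence we obtain a signed complex, and (3) holds.

The sign rule would give $2^d$ points of $Q$ each sign, and it would give $\eta,\eta'$ the opposites of their actual signs. So this last step increases both counts by $2^d-2$, proving (2).

For (1), let $F$ be a cell of $Q$ with $|F|\leq d-1$. If $F\not\subseteq\rho$, at most one of $\eta,\eta'$ contains $F$, and we argue as for a subdivision. Suppose that $F\subseteq\rho$ and $|F|\leq d-2$. The star of $F$ in $Q$ is a hypercube graph of dimension at least three, which stays connected after two points are deleted. Thus the components of $\eta$ and $\eta'$ in $\St(F)$ are united, and no other component changes.

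There remains the case $F=\rho$ and $j=2$. Here $\rho\neq\emptyset$, since $d\geq 2$. The members containing $\rho$ are the edges of a bipartite multigraph, the link of $\rho$. The operation replaces two edges $uv,u'v'$ in different components by $uv',u'v$. This unites the two components provided that neither edge is a bridge. To see that there are no bridges, weight the edges by $\pm1$ according to their signs. The sum at every vertex is divisible by $k$. On one side of a bridge, the sums over the two color classes would differ by $\pm1$, which is impossible.
\end{proof}

\subsection{Many complexes with small defect}

Let $m$ be large, and let $q$ be the least integer with $q^d\geq2(d+1)m$. View $[q]^{d+1}$ as a box, so that its ridges correspond to axis-parallel lines. A \emph{packing} is a set of $m$ points, no two on such a line. Its \emph{shadow} is the set of lines it meets. If $A_1,\ldots,A_k$ are packings with the same shadow, their multiset union is a signed complex with $km$ members, all positive.

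\begin{lemma}\label{lem:packings}
There are at least $q^{km}e^{-O(m)}$ tuples $(A_1,\ldots,A_k)$ of packings with a common shadow whose union has $O(m/\log m)$ repeated members and defect $O(m/\log m)$.
\end{lemma}

\begin{proof}
Choose the points of a packing one at a time. Each point excludes at most $(d+1)q$ points, so at least $q^{d+1}/2$ choices remain at every step. There are thus at least $(q^{d+1}/2)^m/m!\geq q^m$ packings. The number of shadows is at most $2^{(d+1)q^d}=e^{O(m)}$. Hence some family $\CA$ of at least $q^me^{-O(m)}$ packings has a common shadow.

For $A,A'\in\CA$ and colors $i\neq j$, define a permutation $\pi$ of $A$ as follows. From a point of $A$, move in direction $i$ to the point of $A'$ on that line, and then move in direction $j$ to the point of $A$ on that line. The intermediate point is the starting point with its $i$-th coordinate replaced by that of the final point. So $A$ and $\pi$ determine $A'$.

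The permutation $\pi$ preserves each plane in directions $i,j$, and such a plane contains $u\leq q$ points of $A$. Writing $\cyc$ for the number of cycles, we have
\[
\sum_{\pi'\in\CS_{[u]}}q^{\cyc(\pi')}=q(q+1)\cdots(q+u-1)\leq(2q)^u .
\]
For fixed $A$ and uniform $A'\in\CA$, it follows that $\mathbb{E}\,q^{\cyc(\pi)}\leq(2q)^m/|\CA|\leq e^{O(m)}$. Jensen's inequality gives $\mathbb{E}\,\cyc(\pi)=O(m/\log m)$.

Choose $A_1,\ldots,A_k$ independently and uniformly from $\CA$. Let $Z$ be the total number of cycles, over all pairs of colors and all pairs $(A_r,A_s)$ with $r\neq s$. By Markov's inequality, at least half of the tuples have $Z=O(m/\log m)$.

A point common to $A_r$ and $A_s$ is a fixed point, so there are $O(Z)$ repeated members. Next fix a set of at most $d-1$ colors, and two colors $i,j$ outside it. The stars of the cells with this color set are disjoint. Each of their components contains a whole cycle of the permutation defined by $A_1,A_2,i,j$. Hence the defect is at most $2^{d+1}Z$.
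\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take a tuple from Lemma \ref{lem:packings}, with $m\leq n$ to be chosen. Subdivide all repeated members, and then apply Lemma \ref{lem:join} until the defect is zero. There are now no repeated members, and there are at most $Kn/\log n$ negative ones, where $K$ depends only on $d,k$. Put
\[
\nu=\lceil (K+1)n/\log n\rceil,\qquad m=n/k-k^d\nu .
\]
A subdivision adds $2^d-1$ negative members, and a joining at $\rho=\emptyset$ adds $3(2^d-1)+(2^d-2)$. These numbers are coprime, and neither operation increases the defect. So for large $n$ we can bring the number of negative members to exactly $\nu$. There are then $km+\nu$ positive members.

Fill all negative members. The result is a colorable, link-connected, $k$-regular simplicial complex $X$ with $km+k^{d+1}\nu=n$ facets.

It remains to bound the number of tuples that give one isomorphism class. There are at most $(n+1)^{(d+1)q}=e^{O(n)}$ ways to specify which vertices of $[q]^{d+1}$ occur in $X$, and where. The facets that use only these vertices are exactly the surviving original members. Only $O(n/\log n)$ original members were removed, and there are $e^{O(n)}$ possible lists of them. Distributing the members among $A_1,\ldots,A_k$ gives at most $k^{km}$ further possibilities. So there are at least $q^{km}e^{-O(n)}$ classes. This is $n^{n/d}e^{-O(n)}$, because $q\geq m^{1/d}$ and $km=n-O(n/\log n)$.
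\end{proof}

\section{Subgroups and random multicomplexes}\label{sec:random}

\begin{proof}[Proof of Theorem \ref{thm:vertices}]
The upper bound is given by Propositions \ref{prop:small} and \ref{prop:large}. For sharpness, let $k=2$ and let $n'$ be the largest even integer not exceeding $n-dw$. A stellar subdivision of a facet adds one vertex and $d$ facets.

Suppose first that $n'$ is large enough for Proposition \ref{prop:lower}. In each complex it provides, perform $w$ stellar subdivisions inside one original facet. The result has at most $n$ facets and at least $w$ vertices. It determines the original complex once the new vertices are specified, which can be done in at most $2^n$ ways. Since $(n/n')^{n'}\leq e^n$, we obtain at least $n^{n'/d}e^{-O(n)}=n^{n/d-w}e^{-O(n)}$ classes.

If $n'$ is bounded, then $n^{n/d-w}=n^{O(1)}$ and one example suffices. Take the boundary of a $(d+1)$-simplex and perform $\max(w-d-2,0)$ stellar subdivisions of facets.
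\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Summing Theorem \ref{thm:vertices} over $w\leq n$ gives the upper bound in (3). A complex with $n$ facets has at most $e^{O(n)}$ choices of root and $k$-ordering, so Theorem \ref{thm:class} gives the upper bounds in (1) and (2). Conversely, each complex from Proposition \ref{prop:lower} is $X(H)$ for some $H\leq G_{d,k}$ of index $n$, and $H$ determines it. This gives all three lower bounds.
\end{proof}

In the random model of \cite[Section 11]{LLR}, the generators $\alpha_0,\ldots,\alpha_d$ act on $[n]$ by independent random permutations. If the action is transitive, the stabilizer $H$ of $1$ gives a multicomplex $X(H)$. It is $k$-regular exactly when all cycles of these permutations have length $k$.

\begin{corollary}
Let $n$ be large and divisible by $k$. Let $\alpha_0,\ldots,\alpha_d$ act by independent permutations of $[n]$, each uniform among those with all cycles of length $k$. The probability that the action is transitive and $X(H)$ is simplicial is
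\[
n^{-(d+1)\left(1-\frac1k-\frac1d\right)n}\,e^{O(n)} .
\]
In particular, it decays superexponentially unless $d=k=2$.
\end{corollary}

\begin{proof}
There are $n!/(k^{n/k}(n/k)!)=n^{(1-1/k)n}e^{O(n)}$ choices for each permutation. Each subgroup of index $n$ is the stabilizer of $1$ in exactly $(n-1)!$ transitive actions. By Theorem \ref{thm:count}(1), there are $n^{(1+1/d)n}e^{O(n)}$ favorable actions. Divide by the total number of actions.
\end{proof}

\begin{remark}
Regularity cannot be dropped from Theorem \ref{thm:count}(1). Iterated cones over the $2$-complexes of Proposition \ref{prop:lower} are colorable and link-connected, with ridge degrees $1$ and $k$. They give at least $n^{n/2}e^{-O(n)}$ subgroups with simplicial $X(H)$ in every dimension.
\end{remark}

Two questions remain open here. We have not determined the base of the exponential factor in Theorem \ref{thm:count}. Also, for $k\geq3$ we do not know the optimal dependence on $w$ in Theorem \ref{thm:vertices}.

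\end{document}
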